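\documentclass[aps,prd,twocolumn,amsmath,amssymb,floatfix]{revtex4}
\begin{document}

\title{Relic neutralinos, the two CDMS II events and the DAMA modulation\\
for an arbitrary velocity distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Neutralinos of 8--12 GeV were proposed as a common origin of the DAMA
modulation and of the two CDMS II events. We examine whether any velocity
distribution can sustain this interpretation. We prove an inequality between
the annual modulation and the mean rate which requires neither smoothness nor
symmetry of the distribution, and find its optimal constant,
$1-\min(\sin x/x)=1.2172\ldots$ For coherent elastic scattering with proton and
neutron couplings of equal sign, and without channeling, xenon data then allow
less than a quarter of the DAMA amplitude in 3--6 keV, for every WIMP mass. Up
to 12 GeV they allow about 8\% of it, and fewer than 0.09 CDMS II events above
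11.5 keV.
\end{abstract}

\maketitle

Direct searches for weakly interacting massive particles (WIMPs) measure either
a number of nuclear recoils or the yearly variation of their rate
\cite{freese}. These observables probe different features of the local velocity
distribution. A comparison between them therefore usually rests on a model of
the galactic halo.

In Ref.~\cite{bdfs} Bottino, Donato, Fornengo and Scopel made this comparison
for a cored isothermal sphere. They found that neutralinos of 8--12 GeV could
produce both the DAMA modulation and the CDMS II events at 12.3 and 15.5 keV
\cite{cdms}, and noted that the outcome is sensitive to the fastest halo
particles.

Later evidence is unfavourable. LZ excludes the resonant light--neutralino
regions of the minimal supersymmetric model \cite{bao}, and a global fit with a
rescaled velocity dispersion fails to reconcile DAMA with the null searches
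\cite{global}. ANAIS--112 and COSINE--100 do not confirm the modulation
\cite{nai}. Their test needs no halo model, but for nuclear recoils it involves
the relative quenching factors of different crystals.

Halo--independent comparisons of different targets were developed in
Refs.~\cite{fox,frandsen,gg}, and made independent of the mass in
Ref.~\cite{anderson}. The work closest to ours is that of Herrero-Garcia,
Schwetz and Zupan, who bounded the modulation by the mean rate \cite{hsz} and
used the bound against a light--WIMP origin of the DAMA signal \cite{hsz2}.
They expand to first order in the Earth's velocity, and point out that cold
streams are thereby left out. Gondolo and Scopel \cite{gs} determined the
unmodulated DAMA signal for isotropic halos. Ibarra and Rappelt \cite{ir}
optimized numerically over superpositions of streams. Using the June--December
difference of the rate, with channeling included, they found distributions that
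reconcile DAMA with the xenon data then available.

Here we obtain the optimal modulation bound for arbitrary distributions, which
to our knowledge is new. We then use it to exclude the interpretation of
Ref.~\cite{bdfs} for all distributions and masses at once. The derivations are
collected in the Appendices.

Let the WIMP velocities $\mathbf w$ in the solar frame follow any
time--independent probability distribution, and let the Earth move on a circle
with velocity $\mathbf u(t)$ and speed $u=29.8$ km s$^{-1}$. The halo function
is
\begin{equation}
\eta(v,t)=\left\langle\frac{\Theta(V-v)}{V}\right\rangle,\qquad
V=|\mathbf w-\mathbf u(t)| .
\end{equation}
A bar denotes the yearly mean, and
$\mathcal A[S]=2\,|\overline{S(t)e^{i\omega t}}|$, with $\omega=2\pi/$yr, is
the modulation amplitude of $S$. The amplitude at a prescribed phase cannot
exceed it.

Our main result is the following. {\em Let $S(t)=\int r(v)\eta(v,t)\,dv$, where
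$0\le r\le1$ and $r$ vanishes below $v_0>0$. Then, for every velocity
distribution,}
\begin{gather}
\mathcal A[S]\le\kappa\,u\,\bar\eta(v_0),\label{main}\\
\kappa=1-\min_x\frac{\sin x}{x}=1.2172\ldots,\nonumber
\end{gather}
{\em and, for almost every $v$,}
\begin{equation}
\mathcal A[\eta(v,\cdot)]\le
u\left[-2\,\frac{d\bar\eta}{dv}+\kappa\,\frac{\bar\eta(v)}{v}\right].
\label{local}
\end{equation}
{\em Neither $\kappa$ in Eq.~(\ref{main}) nor the coefficient 2 in
Eq.~(\ref{local}) can be replaced by a smaller constant.}

In the first--order bounds, Eqs.~(30) and (22) of Ref.~\cite{hsz}, both
constants equal 1, and the former bound also assumes a symmetric halo. Cold
streams do violate them: a stream of 298 km s$^{-1}$ in the ecliptic already
gives $\mathcal A>1.13\,u\bar\eta$. For the eccentric orbit of the Earth,
Eq.~(\ref{main}) holds with 1.33 in place of $\kappa$, and we use this value in
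all numerical bounds. The inequality is not tied to coherent scattering. It
applies to any response $r\propto d(v^2\sigma)/dv$ that is bounded and
non--negative, where $\sigma(v)$ is the cross section for an accepted event.

We now specialize to non--relativistic coherent elastic scattering by a contact
interaction, with nucleon couplings $f_p$ and $f_n$. For a nuclide $T$ of mass
$M_T$ and mass fraction $x_T$,
\begin{gather}
\frac{dR_T}{dE}=x_T\Gamma_TF_T^2(E)\,G(v_T(E),t),\\
v_T(E)=\frac{1}{m_\chi}\sqrt{\frac{M_TE}{2}}+\sqrt{\frac{E}{2M_T}} .
\label{vmin}
\end{gather}
Here $F_T$ is the Helm form factor \cite{ls}, and $\Gamma_T$ is
$[Zf_p+(A-Z)f_n]^2$ divided by its mass--weighted average over natural xenon.
The function $G\propto\eta$ absorbs the local density and the cross section,
and is common to all targets. We assume $f_pf_n\ge0$, as holds for neutralinos
away from accidental cancellations. The mean neutron--to--proton ratio of
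xenon, 1.43, exceeds that of every natural isotope of Na, Ge and I. Hence
$\Gamma_T\le(Z/54)^2$ for these nuclides.

Consider a class of recoils with energies above $E_0$, each counted with
probability at most $P$. Let $\tau_T=m_\chi/(m_\chi+M_T)$ and
$q=\sqrt{2M_TE}$, so that $dE/dv=2\tau_Tq$. If $qF_T^2\le q_*$ throughout the
class, Eq.~(\ref{main}) gives
\begin{equation}
\mathcal A\le0.265\ {\rm keV}\;\frac{q_*}{\rm MeV}\,
P\,x_T\Gamma_T\,\tau_T\,\bar G(v_T(E_0)).
\label{nuc}
\end{equation}
The modulation of the whole class is thus limited by the mean spectrum at its
lowest energy. Read in reverse, this is a lower bound on the unmodulated signal
which does not need the isotropy assumed in Ref.~\cite{gs}.

To bound $G$ we use the total counts of the three xenon samples in
Table~\ref{tab:xe}. The PandaX--4T ionization--only and paired samples reach
1\% efficiency at 0.33 and 1.1 keV \cite{pandax}, and LZ reaches 50\% at 5.4
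keV \cite{lz}. We assume that the efficiencies stay above these values in the
listed intervals, and ignore all other energies. For PandaX--4T no background
is subtracted. For LZ we subtract the expected $1210\pm91$ events, without
using the separation between electron and nuclear recoils.

\begin{table}[t]
\caption{Xenon inputs. $N$ is the 90\% C.L. upper limit on the expected number
of WIMP events.}
\label{tab:xe}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Sample & ton yr & $\epsilon\ge$ & keV & Events & $N$\\ \hline
Ionization & 1.04 & 0.01 & 0.33--0.9 & 332 & 357\\
Paired & 1.20 & 0.01 & 1.1--2 & 3 & 6.7\\
LZ & 3.3 & 0.5 & 5.4--37 & $\simeq1220$ & 140
\end{tabular}
\end{ruledtabular}
\end{table}

A stream may exceed a threshold only in a season when a detector is off. We
therefore assume nothing about when PandaX--4T and CDMS II took their data. For
LZ we use only that 220 live days, with 5.5 tons, were collected within 372
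calendar days.

The CDMS II exposure is 612 kg days, with an efficiency of at most 32\%
\cite{cdms}. For every velocity distribution and every $m_\chi\le12$ GeV, the
expected number of accepted WIMP recoils between 11.5 and 100 keV obeys
\begin{equation}
n_{\rm CDMS}<0.09 .
\label{cdms}
\end{equation}
The probability of two or more such events is then below 0.5\%. If the CDMS II
and LZ exposures are taken as uniform over the year, Eq.~(\ref{cdms}) holds for
every mass.

For DAMA we use the window 3--6 keV in electron--equivalent energy. Adding the
bins of Table~1 of Ref.~\cite{dama19} gives an amplitude of $0.028\pm0.003$
counts per day (cpd) per kg. We adopt the usual Gaussian response, of width
$\sigma=0.448\sqrt L+0.0091L$ about the mean light signal $L$ in keV
\cite{damanim}. The quenching factors may be any functions of the energy not
exceeding the DAMA values, 0.30 for Na and 0.09 for I.

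We divide the recoils into the classes of Table~\ref{tab:dama}. The softest
class reaches the window only through upward fluctuations. It is controlled by
DAMA's own limit of 0.80 cpd/kg on the unmodulated signal in 1--2 keV
\cite{dama18}. The other classes are bounded by Eq.~(\ref{nuc}). Their sum
gives, for every velocity distribution and every mass,
\begin{equation}
\mathcal A_{3-6}\le
\left(1.8+\frac{4.7\,m_\chi}{m_\chi+118\ {\rm GeV}}\right)
10^{-3}\ \frac{\rm cpd}{\rm kg}.
\label{dama}
\end{equation}
This is 8\% of the measured amplitude at 12 GeV. Even for $m_\chi\to\infty$ it
is less than a quarter of that amplitude, and lies seven DAMA standard
deviations below it. Doubling all three xenon limits would still leave a gap of
more than five.

\begin{table}[t]
\caption{Upper bounds on the contributions to the DAMA amplitude in 3--6 keV.
Units are keV for $E$, MeV for $q_*$, cpd/kg/keV for $\bar G$ and $10^{-3}$
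cpd/kg for $\mathcal A$. We use $x\Gamma\le6.37\times10^{-3}$ for Na and
$0.816$ for I.}
\label{tab:dama}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & $E$ & $P$ & $q_*$ & $\tau\bar G$ & $\mathcal A$\\ \hline
Na, I & $<4$, $<13.3$ & -- & -- & -- & 0.64\\
Na & 4--7 & 0.09 & 17.4 & 0.30 & 0.80\\
Na & $>7$ & 1 & 51 & 0.0031 & 0.27\\
I & 13.3--23.3 & 0.09 & 32 & $0.0029\,\tau_{\rm I}$ & $1.81\,\tau_{\rm I}$\\
I & $>23.3$ & 1 & 27 & $0.00049\,\tau_{\rm I}$ & $2.87\,\tau_{\rm I}$
\end{tabular}
\end{ruledtabular}
\end{table}

Some limits of these results should be kept in mind. Equations~(\ref{cdms}) and
(\ref{dama}) are not optimal, and the full efficiency curves would strengthen
them. They do not cover spin--dependent or inelastic scattering, or couplings
of opposite sign. They omit channeling, which was an option in
Ref.~\cite{bdfs} but was later calculated to be small \cite{channel}. Finally,
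as in Refs.~\cite{hsz,ir}, the orbital velocity is the only source of time
dependence, so gravitational focusing by the Sun \cite{focus} is neglected.

In conclusion, the annual modulation is bounded by the mean rate for any
velocity distribution, cold streams included, and the best constant in the
bound is $1.2172\ldots$ Under the stated assumptions, no choice of halo allows
a coherently scattering neutralino of 8--12 GeV to account for either the DAMA
modulation or the pair of CDMS II events. No other mass restores the common
interpretation.

\section*{Appendix A: The modulation inequality}

The amplitude $\mathcal A$ obeys the triangle inequality, and $\bar\eta$ is
linear in the distribution. It therefore suffices to prove Eq.~(\ref{main}) for
a single velocity $\mathbf w$.

In that case $V^2$ is a constant plus a sinusoid. Write the extreme values of
$V$ as $p(1\pm k)$, and measure the orbital phase $\theta$ from the maximum.
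Then
\begin{equation}
V=p\,|e^{i\theta}+k|,\qquad 0\le k\le1,\qquad pk\le u,
\end{equation}
since $V$ varies by at most $2u$. The case $k=0$ is trivial and $k=1$ follows
by continuity, so let $0<k<1$. Because $V$ is even in $\theta$, only the cosine
harmonic is present.

For $0\le\theta\le\pi$ define $\psi$ by $e^{i\theta}+k=(V/p)e^{i\psi}$, which
is Landen's substitution. With $D=(1-k^2\sin^2\psi)^{1/2}$ one finds
\begin{gather}
V=p\,(D+k\cos\psi),\qquad \frac{d\theta}{V}=\frac{d\psi}{pD},\nonumber\\
\sin\theta=\frac Vp\sin\psi,\qquad
\cos\theta=D\cos\psi-k\sin^2\psi .
\end{gather}
Let $\theta_v$ and $\psi_v$ be the angles at which $V=v$. They are set to $\pi$
if $v$ is below the range of $V$, and to 0 if it is above. Define
\begin{equation}
J_0=\int_0^{\psi_v}\frac{d\psi}{D},\qquad
J_2=\int_0^{\psi_v}\frac{\sin^2\psi}{D}\,d\psi .
\end{equation}
The mean of $\eta$ is $\bar\eta=J_0/(\pi p)$, and its cosine coefficient is
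\begin{equation}
\eta_1(v)=\frac2\pi\int_0^{\theta_v}\frac{\cos\theta}{V}\,d\theta
=\frac{2}{\pi p}\,(\sin\psi_v-kJ_2).
\label{eta1}
\end{equation}
For $I(v)=\int_v^\infty\eta_1\,dv'$ we obtain
\begin{align}
I(v)&=\frac2\pi\int_0^{\theta_v}\Big(1-\frac vV\Big)\cos\theta\,d\theta
\nonumber\\
&=\frac2\pi\sin\theta_v-v\eta_1(v)=\frac{2kv}{\pi p}\,J_2\ge0 .
\label{I}
\end{align}
Since $pk\le u$, the bound $I\le\kappa u\bar\eta$ follows once we show that
\begin{equation}
\Delta\equiv\frac vp\,J_2-\frac\kappa2\,J_0\le0 .
\end{equation}

If $\psi_v\ge\pi/2$, then $v/p\le\sqrt{1-k^2}\le D\le1$ for all $\psi$. Hence
\begin{equation}
\Delta\le\int_0^{\psi_v}\!\Big(\sin^2\psi-\frac\kappa2\Big)d\psi
=\frac{\psi_v}{2}\Big[1-\frac{\sin2\psi_v}{2\psi_v}-\kappa\Big],
\end{equation}
which is non--positive by the definition of $\kappa$.

If $0<\psi_v<\pi/2$, put $c=\cos\psi_v$. On the range of integration
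$v/p\le D+c$ and $c\sin^2\psi\le c(1-c^2)<\kappa/2$. Using $D\le1$ and then
$\sin\psi_v\ge2\psi_v/\pi$, we get
\begin{align}
\Delta&\le\int_0^{\psi_v}\Big[\sin^2\psi+
\frac{c\sin^2\psi-\kappa/2}{D}\Big]d\psi\nonumber\\
&\le\int_0^{\psi_v}\Big[(1+c)\sin^2\psi-\frac\kappa2\Big]d\psi\nonumber\\
&\le\frac{\psi_v}{2}\Big[(1+c)\Big(1-\frac{2c}{\pi}\Big)-\kappa\Big]<0 ,
\end{align}
because the quadratic in $c$ never exceeds 1.06.

Now let $r$ be general. As a function of $\theta_v$, $\eta_1$ rises from zero
up to $\theta_v=\pi/2$ and falls afterwards. There is thus a speed $v_*$ with
$\eta_1\ge0$ above it and $\eta_1\le0$ below it. With $v_1=\max(v_0,v_*)$,
\begin{equation}
I(v_0)-I(v_1)\le\int r\,\eta_1\,dv\le I(v_1).
\end{equation}
As $I(v_0)\ge0$, it follows that
$\mathcal A[S]\le I(v_1)\le\kappa u\bar\eta(v_1)\le\kappa u\bar\eta(v_0)$. This
proves Eq.~(\ref{main}).

For Eq.~(\ref{local}), note that $dV/d\psi=-kV\sin\psi/D$. Inside the range of
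$V$ this gives $-\bar\eta'=1/(\pi pkv\sin\psi_v)$. Equations~(\ref{eta1}) and
(\ref{I}) then yield
\begin{equation}
\eta_1=-2pk\sin\theta_v\sin\psi_v\;\bar\eta'-I/v ,
\label{id}
\end{equation}
which also holds outside that range. This proves Eq.~(\ref{local}) for one
stream. For a superposition, Fatou's lemma shows that $-\bar\eta'$ is almost
everywhere at least the average of its single--stream values.

To see that the constants are optimal, take a stream in the ecliptic with speed
$p>u$, so that $pk=u$. Choose $r=\Theta(v-v_0)$, with $2\psi_{v_0}=4.4934\ldots$
at the minimum of $\sin x/x$. Then
\begin{equation}
\frac{\mathcal A[S]}{u\bar\eta(v_0)}=\frac{2v_0J_2}{pJ_0}
\ge\kappa\,\frac{v_0}{p}\sqrt{1-k^2}.
\end{equation}
The right side exceeds 1.13 at $k=0.1$ and tends to $\kappa$ as $k\to0$. In the
same limit at $\psi_v=\pi/2$, Eq.~(\ref{id}) gives
$\eta_1/(-u\bar\eta')\to2$, while $\bar\eta/(v\bar\eta')\to0$.

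Finally, consider a Kepler orbit of eccentricity $e_\oplus=0.0167$. The
velocity is a constant vector, which we absorb in $\mathbf w$, plus a vector of
length $u$ rotating with the true anomaly $\phi$. With time counted from
perihelion, $|\phi-\omega t|\le0.0335$ and $\dot\phi\le1.035\,\omega$. For one
stream $S=V^{-1}\int_0^Vr\,dv$, so $|dS/dV|\le\Theta(V-v_0)/V$, and
$|dV/d\phi|\le u$. Integration by parts gives
\begin{equation}
\mathcal A[S]=\frac1\pi
\left|\oint\frac{dS}{d\phi}\,e^{i\omega t}\,d\phi\right| .
\end{equation}
Replacing $\omega t$ by $\phi$ returns the circular problem. The error is at
most $0.067\,u$ times the $\phi$--average of $\eta(v_0)$, and this average is
at most $1.035\,\bar\eta(v_0)$. The constant becomes
$1.035\,(\kappa+0.067)<1.33$.

\section*{Appendix B: The numerical bounds}

Energies are in keV. The Helm rms radii $a$ \cite{ls} exceed 2.9, 3.9 and 4.7
fm for Na, Ge and I, and are below 5.0 fm for Xe. Any positive density has
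$F\ge1-q^2a^2/6$. Thus $F^2\ge(1-0.0271X)^2$ for xenon recoils of energy
$X\le36.9$.

Below its first zero the Helm function obeys $F^2\le e^{-q^2a^2/3}$, by the
product formula for $j_1$. Beyond that zero $qF^2<10$ MeV. Maximizing
$qe^{-q^2a^2/3}$ in each class gives values below the $q_*$ of
Table~\ref{tab:dama}.

Let $v_{\rm Xe}(X)$ be the largest value of Eq.~(\ref{vmin}) among the xenon
isotopes. The speed of a WIMP changes by at most $2u$ during the year, an
observation also used in Ref.~\cite{frandsen}. For $v>2u$ and any two times,
\begin{equation}
G(v,t)\le(1+2u/v)\,G(v-2u,t').
\label{shift}
\end{equation}
Let $K(X)$ be the exposure of a sample times the lower bound on
$\int_0^X\epsilon F^2dE$. Since $G$ does not increase with $v$,
\begin{equation}
\bar G(v)\le\Big(1+\frac{2u}{v}\Big)\frac{N}{K(X)}
\quad\text{if } v_{\rm Xe}(X)\le v-2u .
\label{transfer}
\end{equation}

{\em Germanium.} For $m_\chi\le12$ GeV and $E\ge11.5$, Eq.~(\ref{vmin}) gives
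$v_{\rm Ge}(E)-v_{\rm Xe}(0.48E)\ge61$ km s$^{-1}>2u$ and
$v_{\rm Ge}\ge570$ km s$^{-1}$. The worst case is $^{70}$Ge against $^{136}$Xe,
at the largest mass and the lowest energy. Let $g(X)$ be the average of
$G(v_{\rm Xe}(X),t)$ over the LZ live time. Equation~(\ref{shift}) and
Table~\ref{tab:xe} give
\begin{align}
n_{\rm CDMS}&\le76.4\int_{11.5}^{100}e^{-0.0169E}g(0.48E)\,dE,\\
140&\ge6.05\times10^5\!\int_{5.4}^{36.9}\!(1-0.0271X)^2g(X)\,dX,\nonumber
\end{align}
where $76.4\ge612\times0.32\times(32/54)^2\times1.11$.

As a function of $X=0.48E$, the ratio of the first weight to the second is
non--decreasing, whereas $g$ is non--increasing. The normalized average of $g$
is therefore no larger in the first integral than in the second. The weights
integrate to 37.8 and 7.65, so
\begin{equation}
n_{\rm CDMS}\le76.4\times\frac{37.9}{7.65}\times
\frac{140}{6.05\times10^5}<0.09 .
\end{equation}
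For uniform exposures Eq.~(\ref{shift}) is not needed, and
$v_{\rm Xe}(0.48E)\le v_{\rm Ge}(E)$ holds for every mass.

{\em Sodium.} For a xenon isotope $i$ put $\rho=M_{\rm Na}/M_i$, which lies
between 0.169 and 0.19. With $\tau=\tau_{\rm Na}$,
\begin{equation}
\frac{v_i(X)}{v_{\rm Na}(E_0)}=\sqrt{\frac{X}{\rho E_0}}\;[1-(1-\rho)\tau].
\end{equation}
Moreover $2u/v_{\rm Na}(E_0)\le\beta\tau$, with $\beta=0.651$ for $E_0=4$ and
$\beta=0.492$ for $E_0=7$. The condition in Eq.~(\ref{transfer}) is met if
$X\le0.169E_0(1-\beta\tau)^2/(1-0.81\tau)^2$. Since $\beta<0.81$, it is met in
particular if $X\le0.169E_0[1+2(0.81-\beta)\tau]$.

For $E_0=4$ we take $X=0.676+0.21\tau$ and the ionization sample, which has
$K\ge3600\,(X-0.33)$ kg day keV. For $E_0=7$ we take $X=1.183+0.75\tau$ and the
paired sample, which has $K\ge3900\,(X-1.1)$ kg day keV. Respectively,
\begin{align}
\tau\bar G&\le\frac{357\,\tau(1+0.651\tau)}{3600\,(0.346+0.21\tau)}<0.30,\\
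\tau\bar G&\le\frac{6.7\,\tau(1+0.492\tau)}{3900\,(0.083+0.75\tau)}<0.0031,
\end{align}
because both expressions are largest at $\tau=1$.

{\em Iodine.} For heavy WIMPs a shift by $2u$ loses too much, so we use the
duration of the LZ run. Let $v=v_{\rm I}(E_0)>2u$, and consider a stream whose
maximum speed exceeds $v$. For $|\theta|\le\pi/2$,
\begin{equation}
V^2\ge p^2+(pk)^2>(v-u)^2+u^2\equiv v'^2 ,
\end{equation}
where we used $p+pk>v$ and $pk\le u<v/2$. The other half of the orbit lasts at
most 187 days, and so occupies at most 194 of the 372 days of the run. At least
26 live days thus have $V>v'$, whatever the direction of the stream.

Put $X=0.933E_0$ and $X'=Xv'^2/v^2$. Comparing Eq.~(\ref{vmin}) term by term
gives $v_{\rm Xe}(X)\le v$ and $v_{\rm Xe}(X')\le v'$. There are two
possibilities at each moment of those 26 days. If $V\le v$, recoils extend at
least to $X'$, and $1/V\ge\bar\eta(v)$ for this stream. If $V>v$, they extend
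at least to $X$, and $1/V\ge\bar\eta(v)/(1+2u/v)$. Define
$h(X)=\int_{5.4}^X(1-0.0271E)^2dE$. Summing over streams,
\begin{equation}
\bar G(v)\le\frac{140}{26\times5500\times0.5}\,
\max\Big[\frac{1}{h(X')},\frac{1+2u/v}{h(X)}\Big].
\end{equation}
The right side is largest for $m_\chi\to\infty$.

In this limit $E_0=13.3$ gives $v=71.1$ km s$^{-1}$, $h(X')=0.68$ and
$h(X)=4.05$, so that $\bar G<0.0029$. For $E_0=23.3$ the three values are 94.1
km s$^{-1}$, 4.02 and 6.80, so that $\bar G<0.00049$.

{\em Energy resolution.} Let $P_j$ be the probability of measuring more than
$j$ keV, and let $z_j=(j-L)/\sigma$. The two intermediate classes have
$L\le2.1$, hence $z_3\ge1.346$ and $P_3<0.09$.

The softest class has $L\le1.2$. For $1\le L\le1.2$ one has
$P_3<1.7\times10^{-4}$ and $P_1-P_2>0.44$. For $L\le1$, the Gaussian tail
inequality $P_j/P_1\le e^{(z_1^2-z_j^2)/2}$ gives $P_3/P_1<10^{-4}$ and
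$P_2/P_1<0.1$. In both cases $P_3<4\times10^{-4}(P_1-P_2)$. A non--negative
rate obeys $\mathcal A[S]\le2\bar S$, so this class contributes at most
$2\times4\times10^{-4}\times0.80$ cpd/kg. This completes
Table~\ref{tab:dama} and proves Eq.~(\ref{dama}).

\end{document}
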